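\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\dist}{\operatorname{dist}}

\title[Clustered bubbling for a critical Schr\"odinger system]
{Segregated and Clustered Bubbling Solutions for Competitive Brezis--Nirenberg Systems in Arbitrary Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the critical Schr\"odinger system of Brezis--Nirenberg type with $m\ge2$ components and fixed competitive couplings in a smooth bounded domain of $\R^N$, $N\ge5$. For $m=2$, Guo and Zhang found solutions blowing up at two distinct critical points of the Robin function of nonzero local degree. Such a pair does not exist in a convex domain. We prove that the points need not be distinct. For every $m$, each component can be made to concentrate, with a single bubble, at any prescribed critical point or critical component with nontrivial critical groups, and repetitions are allowed. In particular, such solutions exist in every domain.

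\par\smallskip
Bubbles of scale $\delta$ sharing a nondegenerate critical point lie at distances of order $(\delta^2|\log\delta|)^{1/(N+2)}$ and approach an equilibrium of an explicit Riesz energy. The zero set of each component is asymptotically a union of $m-1$ balls, whose radii we determine. These dead cores screen the repulsion between the bubbles and multiply its leading coefficient by $2/(N-2)$. The proof combines a convex variational reduction, a $C^1$ expansion of the screened interaction, and a homological argument on configuration spaces.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main contributions}

This paper concerns the system
\begin{equation}\label{eq0}
\begin{cases}
\displaystyle-\Delta u_i=\epsilon u_i+u_i^{2^*-1}+\sum_{j\ne i}\beta_{ij}u_j^{p}u_i^{p-1}&\text{in }\Omega,\\
u_i\in H_0^1(\Omega),\quad u_i\ge0,\quad u_i\not\equiv0,&i=1,\dots,m,
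\end{cases}
\end{equation}
for small $\epsilon>0$. The domain $\Omega\subset\R^N$ is smooth and bounded, and we always assume
\[
N\ge5,\qquad m\ge2,\qquad \beta_{ij}=\beta_{ji}<0,\qquad p=\frac{2^*}2=\frac N{N-2}.
\]
Such systems describe standing waves of mutually repelling condensates. Since $p<2$, the coupling in the $i$-th equation is sublinear in $u_i$. The energy is therefore not of class $C^2$, and a component may vanish on an open set, called a dead core.

For the scalar problem of Brezis and Nirenberg \cite{BN}, one-bubble solutions concentrate at critical points of the Robin function, and stable critical points generate such solutions; see Han \cite{Han}, Rey \cite{Rey}, and Musso and Pistoia \cite{MP}. For the system, least energy solutions were obtained by Chen and Zou \cite{CZ} and by Clapp and Szulkin \cite{CS}. When $N=4$ the coupling is smooth. In that dimension Chen and Lin \cite{CL} studied the blow-up of least energy solutions, and Pistoia and Tavares \cite{PT} constructed solutions whose components concentrate at different critical points of the Robin function.

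The work closest to ours is that of Guo and Zhang \cite{GZ}. They treat $N\ge5$ and $m=2$, assuming that the Robin function has two \emph{distinct} critical points satisfying a local degree condition. They obtain one bubble at each point, and show that each component vanishes in a ball around the other bubble. Gao, Guo and Zhang \cite{GGZ} proved an analogue for domains with two shrinking holes. Ceresa Dussel, Medina and Pistoia \cite{CMP} constructed symmetric entire solutions for $N\ge5$ as the coupling tends to zero, and Tavares, Verzini and Yu \cite{TVY} showed that dead cores are typical under strong competition.

The hypothesis of \cite{GZ} restricts the domain. In a convex domain the Robin function has only one critical point \cite{CT}, so that theorem does not apply, even to a ball. Our main contribution is to remove this restriction. We allow any number of components and let any of them share a concentration point, which may be a saddle, degenerate, or not isolated. We also determine the geometry of the resulting clusters at nondegenerate points, and the asymptotic shape of the dead cores.

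When the limit points are distinct, the coupling is an error term in the reduced equations. In a cluster it is a leading term, and it cannot be computed from the bubbles alone. Indeed, consider two bubbles of unit scale at a large distance $D$. The coupling energy near one of them is spread evenly over the dyadic scales between $1$ and $D$. The other component, however, vanishes up to the scale $D^{(N-4)/(N-2)}$. Only a fraction $2/(N-2)$ of the scales contributes. Proposition~\ref{prop:expansion} proves this at the level of the gradient of the reduced energy.

The proof has three steps. First, we perform a reduction by constrained minimization, in the tradition of \cite{Rey}. For sublinear couplings this was done in \cite{CMP}, where convexity comes from the smallness of the coupling constant. Here it comes from the small overlap of the bubbles, through a monotonicity splitting that also appears in the stability estimate of \cite{GZ}. The amplitudes are removed by maximization, as in \cite{CS}. Second, we prove pointwise estimates and compute the force on each bubble from a local Pohozaev identity. Third, we show that the local homology of the Robin function survives when collisions between centers are forbidden. This uses the absence of local maxima of the Robin function and a deletion--contraction sequence of the kind used by Eastwood and Huggett \cite{EH}. Clusters held together by a potential are well known for scalar equations; see \cite{KW,BE}. Configuration spaces were used for a subcritical competitive system in \cite{CSS}.

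\subsection{Notation and main results}

We keep the normalizations of \cite{GZ}. The bubbles are
\[
U_{\lambda,y}(x)=C_N\Big(\frac{\lambda}{\lambda^2+|x-y|^2}\Big)^{\frac{N-2}2},\qquad C_N=[N(N-2)]^{\frac{N-2}4},
\]
and $PU_{\lambda,y}\in H^1_0(\Omega)$ is defined by $\Delta PU_{\lambda,y}=\Delta U_{\lambda,y}$. Let $\omega_{N-1}=|\mathbb S^{N-1}|$ and $\gamma_N^{-1}=(N-2)\omega_{N-1}$. The Dirichlet Green function of $-\Delta$ is $\gamma_NG$, where $G(x,y)=|x-y|^{2-N}-H(x,y)$. The Robin function $\varphi(x)=H(x,x)$ is positive and tends to $+\infty$ at $\partial\Omega$. Put
\[
A_1=C_N\int_{\R^N}U_{1,0}^{2^*-1}=\gamma_N^{-1}C_N^2,\qquad A_2=\int_{\R^N}U_{1,0}^2,\qquad
\Psi(\lambda,\xi)=\frac{A_1}2\lambda^{N-2}\varphi(\xi)-\frac{A_2}2\lambda^2 .
\]
The only critical point of $\Psi(\cdot,\xi)$ in $(0,\infty)$ is its minimum point
\[
\lambda_*(\xi)=\Big(\frac{2A_2}{(N-2)A_1\varphi(\xi)}\Big)^{\frac1{N-4}}.
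\]

A \emph{critical component} is a compact connected component $K$ of $\{\nabla\varphi=0\}$. By Sard's theorem $\varphi$ is constant on $K$, so $\varphi(K)$ and $\lambda_*(K)$ make sense. Homology is singular, with rational coefficients.

\begin{Def}\label{def:essential}
The critical groups of a critical component $K$ are
\[
C_q(K)=\varprojlim_{\mathcal N}H_q\big(\mathcal N,\mathcal N\cap\{\varphi<\varphi(K)\}\big),
\]
where $\mathcal N$ ranges over the open neighborhoods of $K$. We call $K$ \emph{essential} if $C_q(K)\ne0$ for some $q$.
\end{Def}

By Lemma~\ref{lem:groups}, every component of the set of global minima of $\varphi$ is essential. So is every point satisfying the local degree condition of \cite{GZ}, and in particular every nondegenerate critical point. Set
\[
s=\epsilon^{\frac1{N-4}},\qquad \ell_\epsilon=\big(s^2|\log s|\big)^{\frac1{N+2}} .
\]

\begin{Thm}\label{thm:main}
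Let $K_1,\dots,K_m$ be essential critical components of $\varphi$, not necessarily distinct. There are $\epsilon_0,c,C>0$ such that, for every $\epsilon\in(0,\epsilon_0)$, problem \eqref{eq0} has a solution
\[
\bar u_{i,\epsilon}=PU_{\delta_{i,\epsilon},\xi_{i,\epsilon}}+\bar\phi_{i,\epsilon},\qquad i=1,\dots,m,
\]
with $\delta_{i,\epsilon}/s\to\lambda_*(K_i)$ and $\dist(\xi_{i,\epsilon},K_i)\to0$ as $\epsilon\to0$, and
\begin{equation}\label{eq:main}
\min_{i\ne j}|\xi_{i,\epsilon}-\xi_{j,\epsilon}|\ge c\,\ell_\epsilon,\qquad
\|\bar\phi_{i,\epsilon}\|_{L^\infty(\Omega)}+s^{-\frac{N-2}2}\|\nabla\bar\phi_{i,\epsilon}\|_{L^2(\Omega)}\le C\ell_\epsilon .
\end{equation}
\end{Thm}

The main theorem of \cite{GZ} is the case in which $m=2$ and $K_1,K_2$ are two different points of nonzero local degree. Taking all the $K_i$ equal to one component of the set of minima gives a result with no assumption on the domain.

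\begin{Cor}
In every smooth bounded domain, and for all small $\epsilon>0$, problem \eqref{eq0} has a solution as in Theorem~\ref{thm:main} whose $m$ centers all approach the set of minimum points of $\varphi$.
\end{Cor}

The next theorem describes the clusters. It shows that the separation in \eqref{eq:main} is optimal.

\begin{Thm}\label{thm:cluster}
Let $\bar\xi$ be a nondegenerate critical point of $\varphi$, of any index, and suppose that $\mathcal I=\{i:K_i=\{\bar\xi\}\}$ has at least two elements. For the solutions constructed in Theorem~\ref{thm:main}, put $\delta=\lambda_*(\bar\xi)s$ and write
\[
\xi_{i,\epsilon}=\bar\xi+\Big(\frac{8N}{N+2}\,\delta^2|\log\delta|\Big)^{\frac1{N+2}}z_{i,\epsilon},\qquad i\in\mathcal I .
\]
Then the points $z_{i,\epsilon}$ stay bounded and stay apart from each other. Every limit point of $(z_{i,\epsilon})_{i\in\mathcal I}$ as $\epsilon\to0$ is a critical point of
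\[
\mathcal E(z)=\frac12\sum_{i\in\mathcal I}\langle D^2\varphi(\bar\xi)z_i,z_i\rangle+\sum_{i,j\in\mathcal I,\ i<j}\frac{|\beta_{ij}|}{|z_i-z_j|^N}.
\]
\end{Thm}

The dead cores are governed by the problem
\begin{equation}\label{eq:profile}
\Delta w=|z|^{-N}w^{p-1}\ \text{ in }\R^N,\qquad w\ge0,\qquad w=0\text{ near }0,\qquad \lim_{|z|\to\infty}w=1 .
\end{equation}
We show in Lemma~\ref{lem:shape} that it has exactly one $C^1$ weak solution, and that the zero set of this solution is a closed ball $\overline B_{r_N}(0)$.

\begin{Thm}\label{thm:dead}
For the solutions constructed in Theorem~\ref{thm:main} and $i\neq j$, define $\varrho_{ij}>0$ by
\[
\varrho_{ij}^{N-2}=N(N-2)\,r_N^{N-2}\,|\beta_{ij}|\,\delta_{j,\epsilon}^{\frac N2}\,\delta_{i,\epsilon}^{\frac{4-N}2}\,G(\xi_{i,\epsilon},\xi_{j,\epsilon})^{-\frac{N-4}{N-2}} .
\]
For each $\eta\in(0,1)$ and all sufficiently small $\epsilon$,
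\[
\bigcup_{j\ne i}B_{(1-\eta)\varrho_{ij}}(\xi_{j,\epsilon})\subset\{x\in\Omega:\bar u_{i,\epsilon}(x)=0\}\subset\bigcup_{j\ne i}B_{(1+\eta)\varrho_{ij}}(\xi_{j,\epsilon}).
\]
\end{Thm}

\begin{Rem}
If $K_i\ne K_j$, then $\varrho_{ij}/s$ is of order $\epsilon^{-1/(N-2)}$. In \cite{GZ} the rescaled dead core is shown to contain a ball of radius $\epsilon^{-(1-\varrho)/(N-2)}$ for each small $\varrho>0$. Theorem~\ref{thm:dead} removes the loss $\varrho$ and gives a matching outer bound.
\end{Rem}

\begin{Rem}
In the unit ball, $\varphi(x)=(1-|x|^2)^{2-N}$. For $m=2$, both components blow up at the origin, and Theorem~\ref{thm:cluster} gives
\[
|\xi_{1,\epsilon}-\xi_{2,\epsilon}|^{N+2}=\Big(\frac{8N^2}{N^2-4}+o(1)\Big)|\beta_{12}|\,\delta^2|\log\delta| .
\]
These solutions are not synchronized, since the distance between the centers is much larger than $\delta$.
\end{Rem}

\subsection{Structure of the paper}
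Section~\ref{sec:2} fixes the scales and collects scalar estimates. Section~\ref{sec:3} solves the projected problem and describes its dead cores. Section~\ref{sec:4} expands the reduced energy. Section~\ref{sec:5} finds a critical point of it and proves the theorems. Appendix~\ref{app:A} contains the facts about critical groups, and Appendix~\ref{app:B} proves that the reduced energy is of class $C^1$.

\section{Preliminaries}\label{sec:2}

\subsection{Scales and projections}
Put $\Omega_\epsilon=s^{-1}\Omega$, $\mu=s^{N-2}$, $L=|\log s|$ and $b_{ij}=-\beta_{ij}>0$. Let $\mathbb H=H_0^1(\Omega_\epsilon)^m$. We write $\|\cdot\|$ for Dirichlet norms and their duals, and $\|\cdot\|_q$ for Lebesgue norms. Under the change of variables $u_i(y)=s^{(N-2)/2}\bar u_i(sy)$, solutions of \eqref{eq0} correspond to critical points, with nonnegative nonzero components, of $J=J_0+\mathcal C\in C^1(\mathbb H)$. Here $J_0(u)=\sum_iI(u_i)$ and
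\[
I(w)=\int_{\Omega_\epsilon}\Big(\frac12|\nabla w|^2-\frac\mu2w^2-\frac1{2^*}|w|^{2^*}\Big),\qquad
\mathcal C(u)=\frac1p\sum_{i<j}b_{ij}\int_{\Omega_\epsilon}|u_i|^p|u_j|^p .
\]
By Poincar\'e's inequality, $\mu\|w\|_2^2\le C\epsilon\|w\|^2$.

Fix an open set $\Omega'\Subset\Omega$ containing all the $K_i$, and $a\in(0,1)$ with $\lambda_*(\overline{\Omega'})\subset(a,1/a)$. For $\bt=(\lambda_i,\xi_i)_{i=1}^m$ let $d=\min_{i\ne j}|\xi_i-\xi_j|$, and define
\[
O=\big((a,1/a)\times\Omega'\big)^m,\qquad O_\epsilon=\{\bt\in O:d>s^{2/N}\}.
\]
From now on $\epsilon$ is small. \emph{All constants, and all terms $o(1)$ as $\epsilon\to0$, are uniform in $\bt\in O_\epsilon$.} We write $f\asymp g$ if $cg\le f\le Cg$. Set
\[
\begin{gathered}
y_i=\xi_i/s,\qquad \rho_i(y)=1+|y-y_i|,\qquad D_{ij}=|y_i-y_j|,\qquad D=d/s,\\
R_{ij}=D_{ij}^{\frac{N-4}{N-2}},\qquad \sigma=(D^{-N}L)^{1/2}.
\end{gathered}
\]
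We have $s^{-(N-2)/N}\le D\le D_{ij}\le C/s$, and $\rho_i\le C/s$ in $\Omega_\epsilon$. Hence
\begin{equation}\label{eq:scales}
c\,(s^{\frac N2}+D^{2-N})\le\sigma\le s^{\frac{N-2}2}L^{\frac12},\qquad
\Big(\frac{R_{ij}}D\Big)^{N-2}\le Cs^{\frac4N},\qquad \log\frac D{R_{ij}}\asymp\log D\asymp L .
\end{equation}
We use the disjoint balls $\mathcal B_i=B_{\theta D}(y_i)$. The constant $\theta\in(0,1/4)$ is fixed so that $s\mathcal B_i$ stays in a compact subset of $\Omega$.

Let $G_\epsilon(y,z)=s^{N-2}G(sy,sz)$. Then $0\le G_\epsilon\le|y-z|^{2-N}$ and $|\nabla_yG_\epsilon|\le C|y-z|^{1-N}$; see \cite{GW}. Let $U_i=U_{\lambda_i,y_i}\asymp\rho_i^{2-N}$, let $V_i$ be its projection onto $H_0^1(\Omega_\epsilon)$, and put $V=(V_1,\dots,V_m)$. The maximum principle gives
\begin{equation}\label{eq:proj}
\begin{gathered}
0\le V_i\le U_i,\qquad U_i-V_i=s^{N-2}\big(C_N\lambda_i^{\frac{N-2}2}H(sy,\xi_i)+O(s^2)\big),\\
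|\partial_{\lambda_i}V_i|\le CV_i,\qquad |\partial_{\lambda_i}(U_i-V_i)|\le Cs^{N-2}.
\end{gathered}
\end{equation}
In particular $V_i\asymp U_i$ as long as $sy$ stays in a compact subset of $\Omega$. Moreover, for $i\ne j$ and $|y-y_j|\le D/L$,
\begin{equation}\label{eq:aij}
V_j=(1+o(1))U_j,\qquad V_i=(1+o(1))a_{ij},\qquad a_{ij}:=C_N\lambda_i^{\frac{N-2}2}G_\epsilon(y_i,y_j)\asymp D_{ij}^{2-N}.
\end{equation}
Since $\max\{\rho_i,\rho_j\}\ge D_{ij}/2$, we also have
\begin{equation}\label{eq:overlap}
U_j^pU_i^{p-1}\le CD_{ij}^{-2}(\rho_i^{-N}+\rho_j^{-N}),\qquad \int_{\Omega_\epsilon}U_i^pU_j^p\le C\sigma^2 .
\end{equation}

\begin{Lem}\label{lem:scalar}
Let $e_N=\frac1N\int_{\R^N}U_{1,0}^{2^*}$. Then
\begin{gather*}
I(V_i)=e_N+s^{N-2}\big(\Psi(\lambda_i,\xi_i)+o(1)\big),\qquad
I'(V_i)\partial_{\lambda_i}V_i=s^{N-2}\big(\partial_\lambda\Psi(\lambda_i,\xi_i)+o(1)\big),\\
\|I'(V_i)\|+\|I''(V_i)\partial_{\lambda_i}V_i\|\le Cs^{N/2}.
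\end{gather*}
\end{Lem}
\begin{proof}
The two expansions are classical \cite{Rey}. They follow from \eqref{eq:proj} and dominated convergence, because $\|V_i\|^2=\int U_i^{2^*-1}V_i$ and $I'(V_i)=U_i^{2^*-1}-V_i^{2^*-1}-\mu V_i$. By \eqref{eq:proj}, this last function and its $\lambda_i$-derivative are bounded by $Cs^{N-2}(U_i^{2^*-2}+U_i)\le Cs^{N-2}\rho_i^{-3}$. Finally, $\|\rho_i^{-3}\|_{L^{2N/(N+2)}(\Omega_\epsilon)}\le Cs^{2-N/2}$.
\end{proof}

\subsection{Linear theory}
Write $U=U_{1,0}$, $Y_0=\partial_\lambda U_{\lambda,0}|_{\lambda=1}$, $Y_l=-\partial_lU$ for $1\le l\le N$, and $Y_{N+1}=U$. By \cite[Appendix D]{Rey}, there is $c>0$ such that
\begin{equation}\label{eq:coercive}
\int_{\R^N}\big(|\nabla w|^2-(2^*-1)U^{2^*-2}w^2\big)\ge c\int_{\R^N}|\nabla w|^2
\end{equation}
for all $w\in D^{1,2}(\R^N)$ with $\int U^{2^*-2}Y_lw=0$, $0\le l\le N+1$. Suitable multiples of the functions $U^{2^*-2}Y_l$ are dual to the $Y_k$. Approximate them in $L^{2N/(N+2)}$ by functions $Z_l\in C_c^\infty(\R^N)$ with $\int Z_lY_k=\delta_{lk}$. If the approximation is close enough, \eqref{eq:coercive} holds, with a smaller $c$, whenever $\int Z_lw=0$ for all $l$.

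Fix $\chi\in C_c^\infty(\R^N)$ equal to $1$ on the supports of the $Z_l$, and set
\[
Z_{il}=\lambda_i^{-N/2}Z_l\Big(\frac{\cdot-y_i}{\lambda_i}\Big),\qquad Y_{il}=\lambda_i^{-N/2}(\chi Y_l)\Big(\frac{\cdot-y_i}{\lambda_i}\Big).
\]
Let $\partial_{i0}=\partial_{\lambda_i}$, and let $\partial_{ik}$, $1\le k\le N$, be the derivative in the $k$-th coordinate of $y_i$. Then
\begin{equation}\label{eq:dual}
\int Z_{il}Y_{ik}=\delta_{lk},\qquad \int Z_{il}\,\partial_{ik}U_i=\delta_{lk},\qquad \int Z_{il}U_i=\lambda_i\delta_{l,N+1}.
\end{equation}
We work on the affine space
\[
\mathcal A_\bt=\Big\{v\in\mathbb H:\int Z_{il}(v_i-U_i)=0\ \text{ for }1\le i\le m,\ 0\le l\le N+1\Big\},
\]
and denote its direction space by $\mathbb E_\bt$. An affine projection $T_\bt$ of $\mathbb H$ onto $\mathcal A_\bt$ is given by
\[
(T_\bt v)_i=v_i-\sum_{l=0}^{N+1}\Big(\int Z_{il}(v_i-U_i)\Big)Y_{il}.
\]

\subsection{Local bounds and comparison}
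We use two elementary potential estimates. For $R>0$,
\begin{equation}\label{eq:potential}
\int_{\R^N}\frac{(1+|z|)^{-N-1/2}}{|y-z|^{N-2}}\,dz\le\frac C{(1+|y|)^{N-2}},\qquad
\int_{\R^N}\frac{(R+|z|)^{-N}}{|y-z|^{N-2}}\,dz\le\frac{C\log(2+|y|/R)}{(R+|y|)^{N-2}} .
\end{equation}
We also use the following standard consequence of the Brezis--Kato and Moser iterations \cite{BK,GT}. If $0\le w\in H^1(B_1)$ satisfies $-\Delta w\le w+w^{2^*-1}+h$ with a constant $h\ge0$, and $\|w\|_{2^*}+h$ is smaller than a dimensional constant, then
\begin{equation}\label{eq:moser}
\sup_{B_{1/2}}w\le C(\|w\|_{2^*}+h).
\end{equation}
The last tool is the classical dead-core barrier; compare \cite{PS,TVY}.

\begin{Lem}\label{lem:barrier}
There is $c_N>0$ with the following property. If $w\in C^1(\overline B_r(x))$ satisfies $0\le w\le M$ and $\Delta w\ge bw^{p-1}$ weakly, and $M^{2-p}\le c_Nbr^2$, then $w(x)=0$.
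\end{Lem}
\begin{proof}
Let $\gamma=2/(2-p)$ and $c_N^{-1}=\gamma(\gamma+N-2)$. The function $h=M(|\cdot-x|/r)^\gamma$ satisfies $\Delta h\le bh^{p-1}$. Testing with $(w-h)_+$ gives $w\le h$.
\end{proof}

\section{The nonlinear projected problem}\label{sec:3}

\subsection{Variational formulation}

\begin{Lem}\label{lem:convex}
There are $\bar r,c>0$ such that, if $\|u-V\|,\|v-V\|\le\bar r$ and $u-v\in\mathbb E_\bt$, then
\[
\langle J'(u)-J'(v),u-v\rangle\ge c\|u-v\|^2 .
\]
The same holds for $J_0$.
\end{Lem}
\begin{proof}
For $J_0$ this follows from \eqref{eq:coercive}, since $w\mapsto|w|^{2^*-2}$ is uniformly continuous from bounded sets of $L^{2^*}$ to $L^{N/2}$. Put $w=u-v$ and $M_i=|u_i|+|v_i|$. The function $n(t)=|t|^{p-2}t$ is increasing, so
\[
\big(|u_j|^pn(u_i)-|v_j|^pn(v_i)\big)w_i\ge\big(|u_j|^p-|v_j|^p\big)n(v_i)w_i\ge-p(M_iM_j)^{p-1}|w_i||w_j| .
\]
By the H\"older and Sobolev inequalities,
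\[
\langle\mathcal C'(u)-\mathcal C'(v),w\rangle\ge-C\sum_{i\ne j}\|M_iM_j\|_p^{p-1}\|w\|^2 .
\]
By \eqref{eq:overlap}, $\|M_iM_j\|_p\le C\bar r+o(1)$. It suffices to take $\bar r$ small.
\end{proof}

\begin{Prop}\label{prop:reduction}
For every $\bt\in O_\epsilon$ there are $u=u(\bt)\in\mathbb H$ and vectors $c_i=(c_{i0},\dots,c_{iN})$ such that
\begin{equation}\label{eq:projected}
-\Delta u_i=\mu u_i+|u_i|^{2^*-2}u_i-g_i+\sum_{l=0}^Nc_{il}Z_{il},\qquad g_i:=\sum_{j\ne i}b_{ij}|u_j|^p|u_i|^{p-2}u_i,
\end{equation}
and $\|u-V\|+\sum_i|c_i|\le C\sigma$. The function $F_\epsilon(\bt)=J(u(\bt))$ is of class $C^1$ on $O_\epsilon$ and satisfies
\begin{gather}
c\,\mathcal C(u)-Cs^N\le F_\epsilon-J_0(V)\le C\sigma^2,\label{eq:Fbound}\\
\partial_{ik}F_\epsilon=c_{ik}+O(\sigma|c_i|),\qquad 0\le k\le N.\label{eq:Fgrad}
\end{gather}
In particular, if $\nabla F_\epsilon(\bt)=0$, then $u(\bt)$ is a critical point of $J$.
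\end{Prop}
\begin{proof}
For $\alpha\in(0,\infty)^m$ write $\alpha v=(\alpha_iv_i)_i$. Then $J(\alpha v)$ is a smooth function of $\alpha$ and of the $C^1$ functionals $\|v_i\|^2-\mu\|v_i\|_2^2$, $\|v_i\|_{2^*}^{2^*}$ and $\int|v_iv_j|^p$. When $\|v-V\|$ and $\epsilon$ are small, it is $C^2$-close, near $\alpha=\mathbf 1=(1,\dots,1)$, to
\[
Ne_N\sum_i\Big(\frac{\alpha_i^2}2-\frac{\alpha_i^{2^*}}{2^*}\Big).
\]
We can therefore fix a small closed cube $Q$ centered at $\mathbf 1$, and then $r>0$, with the following properties for $\|v-V\|\le2r$. First, $\|\alpha v-V\|\le\bar r$ for $\alpha\in Q$. Second, $J(\alpha v)$ and $J_0(\alpha v)$ are uniformly concave in $\alpha\in Q$. Third, $J(\alpha v)$ attains its maximum at an interior point $\alpha(v)$ of $Q$. By the implicit function theorem,
\[
\widehat J(v)=\max_{\alpha\in Q}J(\alpha v)
\]
is $C^1$ and Lipschitz on this ball, with $\partial_{v_i}\widehat J(v)=\alpha_i(v)\,\partial_{u_i}J(\alpha(v)v)$.

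By Lemma~\ref{lem:convex}, on $\mathcal A_\bt\cap\{\|v-V\|\le r\}$ the function $\widehat J$ is a maximum of uniformly convex functions. It is thus uniformly convex and has a unique minimizer $v=v_\bt$ on this set.

Let $W=T_\bt V$. By \eqref{eq:proj}, $\|W-V\|\le Cs^{N-2}$ and $|W_i|\le CU_i$. Lemma~\ref{lem:scalar} gives $\|J_0'(W)\|\le Cs^{N/2}$ and $J_0(W)=J_0(V)+O(s^N)$. Concavity in $\alpha$ and \eqref{eq:overlap} give $\widehat J(W)\le J_0(W)+Cs^N+C\sigma^2$. Using $J(v)\le\widehat J(v)\le\widehat J(W)$ and the convexity of $J_0$, we find
\begin{equation}\label{eq:chain}
J_0(W)-Cs^{N/2}\|v-W\|+c\|v-W\|^2+\mathcal C(v)\le\widehat J(v)\le J_0(W)+C\sigma^2 .
\end{equation}
Hence $\|v-V\|^2+\mathcal C(v)\le C\sigma^2$, and the minimum is interior. The $\alpha$-gradient of $J(\alpha v)$ at $\mathbf 1$ is then $O(\sigma)$, so $|\alpha(v)-\mathbf 1|\le C\sigma$. Put $u=\alpha(v)v$. Then $\|u-V\|\le C\sigma$, and \eqref{eq:chain} gives \eqref{eq:Fbound}.

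By minimality, $\partial_{u_i}J(u)=\sum_{l=0}^{N+1}c_{il}Z_{il}$ for some numbers $c_{il}$. By maximality in $\alpha_i$, this functional vanishes on $v_i$. Thus $c_{i,N+1}=0$ by \eqref{eq:dual}, and \eqref{eq:projected} holds. Testing with $Y_{il}$ gives
\[
|c_{il}|\le C\|I'(u_i)\|+C\sum_{j\ne i}\|u_j\|^p_{L^{2^*}(\operatorname{supp}Y_{il})}\le C\sigma .
\]
The regularity of $F_\epsilon$ and \eqref{eq:Fgrad} are proved in Appendix~\ref{app:B}.
\end{proof}

\subsection{Estimates for the projected solution}
Let $u=u(\bt)$ and $\phi_i=u_i-V_i$.

\begin{Lem}\label{lem:pointwise}
We have $0\le u_i\le CU_i$, $\|\phi_i\|_\infty\le C\sigma$, and
\begin{equation}\label{eq:source}
-\Delta u_i=U_i^{2^*-1}-g_i+O\big(s^{1/3}\rho_i^{-N-1/2}\big).
\end{equation}
\end{Lem}
\begin{proof}
Extend $u_i$ by zero. Since $g_i$ has the sign of $u_i$, Kato's inequality gives
\begin{equation}\label{eq:kato}
-\Delta|u_i|\le\mu|u_i|+|u_i|^{2^*-1}+C\sigma\mathbf 1_{\{\rho_i\le C\}}\quad\text{in }\R^N .
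\end{equation}
Let $y\in\Omega_\epsilon$ and $r=\theta_0\rho_i(y)$, with $\theta_0>0$ small and fixed. Then $\mu r^2\le1$ and
\[
\|u_i\|_{L^{2^*}(B_r(y))}\le C\big(\theta_0/\rho_i(y)\big)^{\frac{N-2}2}+C\sigma .
\]
We may apply \eqref{eq:moser} to $r^{(N-2)/2}|u_i|(y+r\,\cdot)$ with $h=C\sigma$. Since $\sigma\le Cs^{(N-3)/2}\le C\rho_i^{-(N-3)/2}$, this yields
\[
|u_i|\le C\rho_i^{-\frac{N-2}2}\big(\rho_i^{-\frac{N-2}2}+\sigma\big)\le C\rho_i^{\frac52-N}.
\]
As $\mu\le C\rho_i^{-3}$, the right side of \eqref{eq:kato} is at most $C\rho_i^{-N-1/2}$. Hence $|u_i|\le CU_i$ by \eqref{eq:potential}.

Outside $\mathcal B_i$ we now have $|\phi_i|\le CD^{2-N}\le C\sigma$. On a unit ball centered in $\mathcal B_i$ we have $|g_i|\le CD^{-N}$, and so $|\Delta\phi_i|\le C|\phi_i|+C\sigma$. Since $\|\phi_i\|_{2^*}\le C\sigma$, local estimates give $|\phi_i|\le C\sigma$ in $\mathcal B_i$ as well.

In particular $u_i>0$ on the supports of the $Z_{il}$. Testing \eqref{eq:projected} with the negative part $u_i^-\le|\phi_i|$ gives $\|u_i^-\|^2\le C(\epsilon+\sigma^{2^*-2})\|u_i^-\|^2$. Thus $u_i\ge0$.

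Finally,
\[
|u_i-U_i|\le C\min\{\sigma,\rho_i^{2-N}\}\le C\sigma^{\frac1{N-2}}\rho_i^{3-N}\le Cs^{1/3}\rho_i^{3-N}.
\]
Hence $|u_i^{2^*-1}-U_i^{2^*-1}|\le Cs^{1/3}\rho_i^{-N-1}$. Also $\mu u_i\le Cs^3\rho_i^{2-N}\le Cs^{1/3}\rho_i^{-N-1/2}$, and the multiplier terms obey the same bound. This proves \eqref{eq:source}.
\end{proof}

In particular $\Delta u_i$ is bounded, so $u_i\in W^{2,q}(\Omega_\epsilon)\cap C^1(\overline{\Omega_\epsilon})$ for all $q<\infty$.

\subsection{Size and shape of the dead cores}

\begin{Lem}\label{lem:core}
There is $\kappa>0$ such that $u_i=0$ in $B_{\kappa R_{ij}}(y_j)$ for all $j\ne i$. Moreover, in $\Omega_\epsilon$,
\begin{equation}\label{eq:relative}
|u_i-V_i|\le CU_i\Big[s^{1/3}+\sum_{j\ne i}\Big(\frac{R_{ij}}{\rho_j}\Big)^{N-2}\log\Big(2+\frac{\rho_j}{R_{ij}}\Big)\Big].
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{eq:overlap}, $0\le g_i\le C\sum_{j\neq i}D_{ij}^{-2}(\rho_i^{-N}+\rho_j^{-N})$. Since $\rho_i\le\rho_j+D_{ij}$,
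\[
D_{ij}^{-2}\rho_j^{2-N}\le CU_i\big[D^{-2}+(R_{ij}/\rho_j)^{N-2}\big].
\]
Note also that $LD^{-2}\le s^{1/3}$. Green's formula, \eqref{eq:source} and \eqref{eq:potential} therefore give \eqref{eq:relative} with $L$ in place of each logarithm. By \eqref{eq:scales}, this weaker estimate already shows that
\begin{equation}\label{eq:own}
u_j=V_j+o(1)U_j\quad\text{in }\mathcal B_j .
\end{equation}
For $i\neq j$, in $\mathcal B_j$ we have $u_i\le M:=CD_{ij}^{2-N}$, and
\begin{equation}\label{eq:lower}
(\mu+u_i^{2^*-2})u_i^{2-p}\le CD_{ij}^{1-N}=o(R_{ij}^{-N}).
\end{equation}
So for fixed $\kappa\in(0,1/2)$ and small $\epsilon$,
\[
\Delta u_i\ge c(\kappa R_{ij})^{-N}u_i^{p-1}\quad\text{in }B_{2\kappa R_{ij}}(y_j),
\]
with $c$ independent of $\kappa$. We have $M^{2-p}\le CR_{ij}^{2-N}$. If $\kappa$ is small, Lemma~\ref{lem:barrier} applies on $B_{\kappa R_{ij}}(x)$ for each $x\in B_{\kappa R_{ij}}(y_j)$. This proves the first assertion.

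Consequently $\rho_j^{-N}$ can be replaced by $C(R_{ij}+\rho_j)^{-N}$ in the bound for $g_i$. Using \eqref{eq:potential} with $R=R_{ij}$ now gives \eqref{eq:relative}.
\end{proof}

Define $\widehat R_{ij}\asymp R_{ij}$ by $\widehat R_{ij}^{N-2}=b_{ij}C_N^p\lambda_j^{N/2}a_{ij}^{p-2}$.

\begin{Lem}\label{lem:shape}
Problem \eqref{eq:profile} has a unique $C^1$ weak solution, and its zero set is a ball $\overline B_{r_N}(0)$ with $r_N>0$. For each $\eta\in(0,1)$ and small $\epsilon$,
\[
\bigcup_{j\ne i}B_{(1-\eta)r_N\widehat R_{ij}}(y_j)\subset\{y\in\Omega_\epsilon:u_i(y)=0\}\subset\bigcup_{j\ne i}B_{(1+\eta)r_N\widehat R_{ij}}(y_j).
\]
\end{Lem}
\begin{proof}
If $w_1,w_2$ solve \eqref{eq:profile}, then $(w_1-w_2)_+$ is subharmonic and tends to zero at infinity. So there is at most one solution. It is radial and subharmonic, hence nondecreasing in $|z|$, and its zero set is a closed ball.

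Let $w_\epsilon(z)=a_{ij}^{-1}u_i(y_j+\widehat R_{ij}z)$. These functions are locally bounded and vanish in a fixed ball around $0$. In $\mathcal B_j$ we have $u_k^p\le CD^{-N}=o(R_{ij}^{-N})$ for $k\ne j$. Together with \eqref{eq:aij}, \eqref{eq:own} and \eqref{eq:lower}, this gives
\[
\Delta w_\epsilon=(1+o(1))|z|^{-N}w_\epsilon^{p-1}
\]
on compact subsets of $\R^N\setminus\{0\}$. Along any sequence $\epsilon\to0$, $\bt\in O_\epsilon$, a subsequence converges in $C^1_{\rm loc}$. By \eqref{eq:relative}, \eqref{eq:scales} and \eqref{eq:aij}, the limit satisfies $|w-1|\le C|z|^{2-N}\log(2+|z|)$. Hence it solves \eqref{eq:profile}. This proves existence, and uniqueness gives $w_\epsilon\to w$ uniformly in $\bt$.

Since $w_\epsilon\to0$ uniformly on $\overline B_{r_N}$, Lemma~\ref{lem:barrier} on balls of radius $\eta r_N$ gives $w_\epsilon=0$ in $B_{(1-\eta)r_N}$. This is the first inclusion.

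For the second, consider $\hat u(x)=s^{2-N}u_i(x/s)$ in a fixed thin collar of $\partial\Omega$. There $\Delta\hat u=O(s)$, and $\hat u-C_N\lambda_i^{(N-2)/2}G(\cdot,\xi_i)\to0$ uniformly by \eqref{eq:relative}. The convergence thus holds in $C^1$ on a smaller closed collar, and Hopf's lemma for $G$ gives $\hat u>0$ in its interior. Away from this collar $V_i\asymp U_i$. So \eqref{eq:relative} gives $u_i>0$ wherever $|y-y_j|\ge M_0\widehat R_{ij}$ for all $j\ne i$, with $M_0$ a large constant. On the remaining annuli $(1+\eta)r_N\le|z|\le M_0$, positivity follows from $w_\epsilon\to w$.
\end{proof}

\section{The screened interaction}\label{sec:4}

We normalize the reduced energy by $\mathcal F_\epsilon=s^{2-N}(F_\epsilon-me_N)$ and regard it as a function of $(\lambda_i,\xi_i)_i$. Put
\[
\mathcal F_0=\sum_i\Psi(\lambda_i,\xi_i),\qquad
\mathcal W=\sum_{i<j}b_{ij}\frac{(\lambda_i\lambda_j)^{N/2}}{|\xi_i-\xi_j|^N},\qquad
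\Lambda=\frac{s^2L}{d^{N+1}} .
\]
Note that $\sigma^2=s^{N-2}\Lambda d$.

\begin{Prop}\label{prop:expansion}
Uniformly in $O_\epsilon$,
\begin{gather}
c\Lambda d-o(1)\le\mathcal F_\epsilon-\mathcal F_0\le C\Lambda d+o(1),\label{eq:C0}\\
\partial_{\lambda_i}\mathcal F_\epsilon=\partial_{\lambda_i}\mathcal F_0+O(\Lambda d)+o(1),\label{eq:C1l}\\
\nabla_{\xi_i}\mathcal F_\epsilon=\frac{A_1}2\lambda_i^{N-2}\nabla\varphi(\xi_i)+4A_1s^2\log\frac ds\;\nabla_{\xi_i}\mathcal W+o(1)\Lambda+O(s^{1/3}).\label{eq:C1x}
\end{gather}
\end{Prop}

Evaluating $\mathcal C$ on the bubbles would give the coefficient $2(N-2)A_1$ in \eqref{eq:C1x} instead of $4A_1$. The difference comes from the lower limit $R_{kj}$ in the logarithm of the next lemma.

Let $f_k=-\Delta u_k$. We split it into pieces carried by the balls $\mathcal B_j$ and a remainder:
\[
f_{kk}=f_k\mathbf 1_{\mathcal B_k},\qquad f_{kj}=-b_{kj}u_j^pu_k^{p-1}\mathbf 1_{\mathcal B_j}\quad(j\ne k),\qquad h_k=f_k-\sum_jf_{kj}.
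\]
Set $q_{kj}=\int f_{kj}$ and $E=D^{-N-1}+\mu D^{3-N}$.

\begin{Lem}\label{lem:charges}
For $j\ne k$,
\begin{gather}
\int\rho_k|f_{kk}|\le C,\qquad \int\rho_j|f_{kj}|\le\frac CD,\qquad \sup_y\int\frac{|h_k(z)|}{|y-z|^{N-1}}\,dz\le CE,\label{eq:moments}\\
q_{kk}=\gamma_N^{-1}C_N\lambda_k^{\frac{N-2}2}+O(s^{1/3}),\qquad
q_{kj}=-(1+o(1))\,b_{kj}\,\omega_{N-1}C_N^p\lambda_j^{\frac N2}a_{kj}^{p-1}\log\frac D{R_{kj}} .\label{eq:charges}
\end{gather}
Moreover, $\mathcal C(u)\ge c\sigma^2$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:pointwise},
\[
|f_{kk}|\le C\big(\rho_k^{-N-2}+\mu\rho_k^{2-N}+D^{-N}\rho_k^{-2}\big),\qquad |f_{kj}|\le CD^{-2}\rho_j^{-N}.
\]
Since $\mu D^3\le C$, the first two bounds in \eqref{eq:moments} follow. The function $h_k$ vanishes in $\mathcal B_k$, and elsewhere
\[
h_k=\mu u_k+u_k^{2^*-1}-\sum_{j\ne k}b_{kj}u_j^pu_k^{p-1}\mathbf 1_{\Omega_\epsilon\setminus\mathcal B_j}.
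\]
Thus $|h_k|\le CED^{-1}\sum_j(1+\rho_j/D)^{-3}$, which gives the third bound. The formula for $q_{kk}$ follows by integrating \eqref{eq:source} over $\mathcal B_k$, because $\int_{\mathcal B_k}g_k\le CD^{-2}$.

On the annulus $LR_{kj}\le|y-y_j|\le D/L$, estimates \eqref{eq:aij}, \eqref{eq:relative} and \eqref{eq:own} give
\[
u_k=(1+o(1))a_{kj},\qquad u_j^p=(1+o(1))C_N^p\lambda_j^{N/2}|y-y_j|^{-N}.
\]
By Lemma~\ref{lem:core}, the rest of the support of $f_{kj}$ lies in two annuli whose radii have ratio $O(L)$. They contribute $O(a_{kj}^{p-1}\log L)$ to $q_{kj}$. Since $\log(D/R_{kj})\asymp L$, we obtain \eqref{eq:charges}. Integrating $u_k^pu_j^p$ over the first annulus, for a pair with $D_{kj}=D$, gives $\mathcal C(u)\ge cD^{-N}L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Estimate \eqref{eq:C0} follows from \eqref{eq:Fbound} and Lemmas~\ref{lem:scalar} and~\ref{lem:charges}.

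\smallskip
(i) \emph{The scale derivative.} Test \eqref{eq:projected} with $X=\partial_{\lambda_i}V_i$. By \eqref{eq:proj} and \eqref{eq:dual},
\[
c_{i0}+O(s^{N-2}\sigma)=I'(u_i)X+\int g_iX .
\]
The last integral is $O(\sigma^2)$ by \eqref{eq:overlap}. Considering the cases $|\phi_i|\le V_i/2$ and $|\phi_i|>V_i/2$ separately, we get
\[
\big|u_i^{2^*-1}-V_i^{2^*-1}-(2^*-1)V_i^{2^*-2}\phi_i\big|\,V_i\le C\big(V_i^{2^*-2}\phi_i^2+|\phi_i|^{2^*}\big).
\]
Since $|X|\le CV_i$, it follows that $I'(u_i)X=I'(V_i)X+I''(V_i)[X,\phi_i]+O(\sigma^2)$. Lemma~\ref{lem:scalar} gives
\begin{equation}\label{eq:c0}
c_{i0}=s^{N-2}\big(\partial_\lambda\Psi(\lambda_i,\xi_i)+o(1)\big)+O(\sigma^2).
\end{equation}
With \eqref{eq:Fgrad}, this proves \eqref{eq:C1l}.

\smallskip
(ii) \emph{The force on $\mathcal B_i$.} We compute the vector $\Phi_i=\sum_k\int_{\mathcal B_i}f_k\nabla u_k$ in two ways. By \eqref{eq:projected}, in $\mathcal B_i$,
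\[
\sum_kf_k\nabla u_k=\nabla\Big[\sum_k\Big(\frac\mu2u_k^2+\frac1{2^*}u_k^{2^*}\Big)-\frac1p\sum_{j<k}b_{jk}u_j^pu_k^p\Big]+\sum_lc_{il}Z_{il}\nabla u_i .
\]
On $\partial\mathcal B_i$ the bracket is $O(\mu D^{4-2N}+D^{-2N})$. Writing $c_i'=(c_{i1},\dots,c_{iN})$ and using \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:force1}
\Phi_i=-c_i'+O(E+\sigma|c_i|).
\end{equation}
On the other hand, Green's formula and \eqref{eq:moments} give
\[
\Phi_i=\sum_{k,j}\Phi_{ikj}+O(E),\qquad \Phi_{ikj}=\gamma_N\iint f_{ki}(y)f_{kj}(z)\nabla_yG_\epsilon(y,z)\,dy\,dz .
\]

Suppose that $j=i$. The singular part of $\nabla_yG_\epsilon$ is antisymmetric in $(y,z)$ and contributes zero. The regular part equals $-\frac12s^{N-1}\nabla\varphi(\xi_i)+O\big(s^N(\rho_i(y)+\rho_i(z))\big)$. Hence
\[
\Phi_{iki}=-\tfrac12\gamma_Nq_{ki}^2s^{N-1}\nabla\varphi(\xi_i)+O(s^N).
\]
Here $\gamma_Nq_{ii}^2=A_1\lambda_i^{N-2}+O(s^{1/3})$, while $q_{ki}^2\le CD^{-2}\le Cs$ for $k\ne i$.

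Suppose that $j\ne i$. The second derivatives of $G_\epsilon$ are $O(D^{-N})$ on $\mathcal B_i\times\mathcal B_j$, and at least one of $i,j$ differs from $k$. So \eqref{eq:moments} gives
\[
\Phi_{ikj}=\gamma_Nq_{ki}q_{kj}\nabla_yG_\epsilon(y_i,y_j)+O(D^{-N-1}).
\]
If $k\notin\{i,j\}$, the first term is also $O(D^{-N-1})$. For both $k=i$ and $k=j$, \eqref{eq:charges} gives
\[
\gamma_Nq_{ki}q_{kj}=-(1+o(1))NA_1b_{ij}(\lambda_i\lambda_j)^{N/2}G_\epsilon(y_i,y_j)^{p-1}\log\frac D{R_{ij}},
\]
where we used $\omega_{N-1}C_N^{2p}=NA_1$. Comparison with \eqref{eq:force1} yields
\begin{equation}\label{eq:force2}
\begin{split}
c_i'={}&\frac{A_1}2s^{N-1}\lambda_i^{N-2}\nabla\varphi(\xi_i)+O\big(E+s^{N-2/3}+\sigma|c_i|\big)\\
&+\sum_{j\ne i}(2+o(1))NA_1b_{ij}(\lambda_i\lambda_j)^{N/2}\log\frac D{R_{ij}}\;\big(G_\epsilon^{p-1}\nabla_yG_\epsilon\big)(y_i,y_j).
\end{split}
\end{equation}

\smallskip
(iii) \emph{Simplification.} We have
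\begin{gather*}
\big(G_\epsilon^{p-1}\nabla_yG_\epsilon\big)(y_i,y_j)=\frac{N-2}N\nabla_{y_i}D_{ij}^{-N}+O(s^{N-2}D^{-3}),\\
\log\frac D{R_{ij}}=\frac2{N-2}\log D-\frac{N-4}{N-2}\log\frac{D_{ij}}D .
\end{gather*}
Moreover $Ls^{N-2}D^{-3}\le s^{N-2/3}$ and $D_{ij}^{-N-1}\log(D_{ij}/D)\le D^{-N-1}=s^{N-1}\Lambda/L$. So the sum in \eqref{eq:force2} equals
\[
s^{N-1}\Big(4A_1s^2\log D\;\nabla_{\xi_i}\mathcal W+o(1)\Lambda+O(s^{1/3})\Big).
\]
Next, $s^{1-N}\mu D^{3-N}\le sd^{-2}\le s^2d^{-6}+s^{1/2}$, as one sees by comparing $d$ with $s^{1/4}$. Thus $E\le Cs^{N-1}(\Lambda/L+s^{1/2})$. Finally, \eqref{eq:c0} and \eqref{eq:force2} show that $|c_i|\le Cs^{N-2}L$. Since $N\ge5$,
\[
\sigma|c_i|\le Cs^{3(N-2)/2}L^{3/2}\le Cs^{N-2/3}.
\]
Now \eqref{eq:C1x} follows from \eqref{eq:Fgrad}, because $\nabla_{\xi_i}\mathcal F_\epsilon=s^{1-N}\nabla_{y_i}F_\epsilon$.
\end{proof}

\section{The finite-dimensional reduced problem}\label{sec:5}

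The interaction term in \eqref{eq:C1x} is not uniformly bounded on $O_\epsilon$. We first show that it is small at almost critical points. Note that $\Lambda=\ell_\epsilon^{N+2}d^{-N-1}$ and $s^{1/3}=o(\ell_\epsilon)$.

\begin{Lem}\label{lem:virial}
For small $\epsilon$, we have $\Lambda\le C(d+s^{1/3}+|\nabla\mathcal F_\epsilon|)$ on $O_\epsilon$. Consequently:
\begin{enumerate}
\item[(a)] if $\epsilon_n\to0$, $\bt_n\in O_{\epsilon_n}$ and $\nabla\mathcal F_{\epsilon_n}(\bt_n)\to0$, then $\nabla\mathcal F_0(\bt_n)\to0$;
\item[(b)] at every critical point of $\mathcal F_\epsilon$ we have $d\ge c\ell_\epsilon$ and $\Lambda\le C\ell_\epsilon$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $d+s^{1/3}+|\nabla\mathcal F_\epsilon|=o(\Lambda)$ along a sequence with $\epsilon\to0$. Passing to a subsequence and relabeling, we may assume that $|\xi_1-\xi_2|=d$, that the $\lambda_i$ converge, and that $L^{-1}\log D\to\tau>0$. We may also assume that $(\xi_i-\xi_1)/d$ tends to a point $z_i$ for $i$ in a set $\mathcal J\supset\{1,2\}$, and to infinity for the other indices. The points $z_i$ are distinct.

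For $i\in\mathcal J$ we have $\nabla\varphi(\xi_i)=\nabla\varphi(\xi_1)+o(\Lambda)$. By \eqref{eq:C1x}, $\nabla\varphi(\xi_1)/\Lambda$ is bounded, so we may assume that it tends to a vector $e$. Dividing \eqref{eq:C1x} by $\Lambda$, we obtain in the limit
\[
\lambda_i^{N-2}e+8\tau\nabla_{z_i}\mathcal W_{\mathcal J}(z)=0\quad(i\in\mathcal J),\qquad
\mathcal W_{\mathcal J}(z)=\sum_{i,j\in\mathcal J,\ i<j}b_{ij}\frac{(\lambda_i\lambda_j)^{N/2}}{|z_i-z_j|^N}.
\]
Summing over $i$ gives $e=0$. Then $\nabla\mathcal W_{\mathcal J}(z)=0$, which contradicts $z\cdot\nabla\mathcal W_{\mathcal J}=-N\mathcal W_{\mathcal J}<0$. This proves the inequality.

If $d\le\ell_\epsilon$, the inequality gives $\Lambda\le C(\ell_\epsilon+|\nabla\mathcal F_\epsilon|)$. If $d\ge\ell_\epsilon$, then $\Lambda\le\ell_\epsilon$ by definition. This proves (b), and (a) follows from \eqref{eq:C1l} and \eqref{eq:C1x}.
\end{proof}

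We turn to the topology. Let $\mathcal N_r(K)$, $0<r\le r_0$, be the neighborhoods of Lemma~\ref{lem:groups}. We take $r_0$ so small that the closures of the sets $\mathcal N_{r_0}(K_i)$ lie in $\Omega'$, contain no critical point outside $K_i$, and are disjoint for different components. Set
\[
X_r=\prod_i\mathcal N_r(K_i),\qquad X_r^-=\{\xi\in X_r:\varphi(\xi_i)<\varphi(K_i)\text{ for some }i\}.
\]
A singular chain is \emph{collision-free} if $\xi_i\ne\xi_j$ on its support for all $i\ne j$. Let $q(K)$ be the least $q$ with $C_q(K)\ne0$, and put $n_0=\sum_iq(K_i)$. Lemma~\ref{lem:groups} gives the key inequality
\begin{equation}\label{eq:q}
q(K_i)\le N-1 .
\end{equation}

\begin{Lem}\label{lem:config}
For each $r\in(0,r_0]$, the group $H_{n_0}(X_r,X_r^-)$ is nonzero, and each of its elements is represented by a collision-free relative cycle.
\end{Lem}
\begin{proof}
Consider finite simple graphs $\Gamma$ whose vertices $v$ carry labels $K_v\in\{K_1,\dots,K_m\}$, with adjacent vertices carrying the same component. Let $X_\Gamma$ be the set of $\xi\in\prod_v\mathcal N_r(K_v)$ such that $\xi_v\ne\xi_w$ for each edge $vw$. Let $X_\Gamma^-$ be its open subset where $\varphi(\xi_v)<\varphi(K_v)$ for some $v$. Write $H_n(\Gamma)=H_n(X_\Gamma,X_\Gamma^-)$ and $n_\Gamma=\sum_vq(K_v)$.

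For an edge $e=vw$, let $\Gamma-e$ and $\Gamma/e$ be obtained by deleting and by contracting $e$, with parallel edges merged. Then $X_\Gamma=X_{\Gamma-e}\setminus S$, where $S=X_{\Gamma-e}\cap\{\xi_v=\xi_w\}$ is a copy of $X_{\Gamma/e}$. It is a relatively closed submanifold of codimension $N$ with trivial normal bundle. Excision and the Thom isomorphism give
\[
H_n(X_\Gamma\cup X^-_{\Gamma-e},X^-_{\Gamma-e})\cong H_n(\Gamma),\qquad
H_n(X_{\Gamma-e},X_\Gamma\cup X^-_{\Gamma-e})\cong H_{n-N}(\Gamma/e).
\]
The exact sequence of the triple therefore reads
\[
H_{n+1-N}(\Gamma/e)\longrightarrow H_n(\Gamma)\longrightarrow H_n(\Gamma-e)\longrightarrow H_{n-N}(\Gamma/e).
\]
We have $n_{\Gamma-e}=n_\Gamma$, and $n_{\Gamma/e}\ge n_\Gamma+1-N$ by \eqref{eq:q}.

If $\Gamma$ has no edges, the K\"unneth formula shows that $H_n(\Gamma)=0$ for $n<n_\Gamma$ and that $H_{n_\Gamma}(\Gamma)\ne0$. By induction on the number of edges, the exact sequence gives $H_n(\Gamma)=0$ for $n<n_\Gamma$ and every $\Gamma$. For $n=n_\Gamma$ the last group in the sequence then vanishes, so $H_{n_\Gamma}(\Gamma)\to H_{n_\Gamma}(\Gamma-e)$ is onto. To conclude, start from the graph on $\{1,\dots,m\}$ that joins $i$ and $j$ when $K_i=K_j$, and delete its edges one at a time.
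\end{proof}

Let $\psi(x)=\Psi(\lambda_*(x),x)$. This is a negative multiple of $\varphi(x)^{-2/(N-4)}$, so it is an increasing function of $\varphi$ with the same critical points. Put $\mathfrak c=\sum_i\psi(K_i)$. A point of $X_{r_0}$ with $\sum_i\psi(\xi_i)<\mathfrak c$ belongs to $X_{r_0}^-$.

\begin{Lem}\label{lem:cycle}
For each $r_1\in(0,r_0)$ there is a collision-free chain $\zeta$ in $X_{r_1}$ such that $\sum_i\psi(\xi_i)<\mathfrak c$ on the support of $\partial\zeta$, and $[\zeta]\ne0$ in $H_{n_0}(X_{r_0},X_{r_0}^-)$.
\end{Lem}
\begin{proof}
Choose $\eta>0$ so that, for each $K\in\{K_1,\dots,K_m\}$, the function $\psi$ drops by more than $2\eta$ along any descending gradient line from $\mathcal N_{r_1/2}(K)$ to $\partial\mathcal N_{r_1}(K)$. Choose $r<r_1/2$ with $|\psi-\psi(K)|<\eta$ on $\mathcal N_r(K)$. Near $K$, let $\Theta_t$ be the flow of the Lipschitz field $-(\psi-\psi(K)+\eta)_+\nabla\psi$. Orbits starting in $\mathcal N_r(K)$ stay in $\mathcal N_{r_1}(K)$ for all $t\geq0$. For each $\eta'>0$ they enter $\{\psi\le\psi(K)+\eta'\}$ within a uniform time, since $\overline{\mathcal N_{r_1}(K)}$ contains no critical point outside $K$.

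Lemma~\ref{lem:config} gives a collision-free cycle $\zeta_0$ that is nonzero in $H_{n_0}(X_r,X_r^-)$. By Lemma~\ref{lem:groups}(a) and the K\"unneth formula, it is nonzero in $H_{n_0}(X_{r_0},X_{r_0}^-)$. By compactness, there is $\eta'>0$ such that $\min_i(\psi(\xi_i)-\psi(K_i))\le-m\eta'$ on the support of $\partial\zeta_0$.

Apply $\Theta_t$ to all coordinates at once. This does not change the homology class. It creates no collisions, because $\Theta_t$ is injective. For large $t$, the boundary of the resulting chain satisfies $\sum_i\psi(\xi_i)\le\mathfrak c-m\eta'+(m-1)\eta'<\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf K=\prod_i(\{\lambda_*(K_i)\}\times K_i)$, and let $\mathcal T_\varrho$ be its closed $\varrho$-neighborhood. Fix $\varrho>0$ so small that $\mathcal T_{2\varrho}\subset O$ and $\xi\in X_{r_0}$ on $\mathcal T_{2\varrho}$. The critical set of $\mathcal F_0$ in $\mathcal T_{2\varrho}$ is $\mathbf K$. By Lemma~\ref{lem:virial}(a), there is $\nu>0$ such that, for small $\epsilon$,
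\begin{equation}\label{eq:shell}
|\nabla\mathcal F_\epsilon|\ge\nu\quad\text{on }O_\epsilon\cap(\mathcal T_{2\varrho}\setminus\mathcal T_\varrho).
\end{equation}

Put $\eta=\nu\varrho/5$. Take the chain $\zeta$ of Lemma~\ref{lem:cycle} and lift it to a chain $\hat\zeta$ by setting $\lambda_i=\lambda_*(\xi_i)$. If $r_1$ is small, $\hat\zeta$ is supported in $\mathcal T_\varrho\cap\{\mathcal F_0<\mathfrak c+\eta\}$. There is $\eta_1\in(0,\eta)$ with $\mathcal F_0<\mathfrak c-\eta_1$ on the support of $\partial\hat\zeta$. The support of $\hat\zeta$ is compact, independent of $\epsilon$, and free of collisions. So for small $\epsilon$ it lies in $O_\epsilon$, and \eqref{eq:C0} gives
\begin{equation}\label{eq:levels}
\mathcal F_\epsilon<\mathfrak c+\eta\ \text{ on }\hat\zeta,\qquad \mathcal F_\epsilon<\mathfrak c-\eta_1\ \text{ on }\partial\hat\zeta,\qquad \mathcal F_0<\mathcal F_\epsilon+\eta_1\ \text{ on }O_\epsilon .
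\end{equation}
Where $d\le2s^{2/N}$ we have $\Lambda d\ge2^{-N}L\to\infty$. Hence, again by \eqref{eq:C0}, the set
\[
\Sigma=\{\bt\in O_\epsilon\cap\mathcal T_{2\varrho}:\mathcal F_\epsilon(\bt)\le\mathfrak c+\eta\}
\]
is compact.

Suppose that $\mathcal F_\epsilon$ has no critical point in $\Sigma$. Then there is a smooth field $\mathbf v$ near $\Sigma$ with $|\mathbf v|\le1$ and $\mathbf v\cdot\nabla\mathcal F_\epsilon\le-\frac12|\nabla\mathcal F_\epsilon|<0$. Move each point of $\hat\zeta$ along $\mathbf v$ until $\mathcal F_\epsilon\le\mathfrak c-\eta_1$. The total decrease is less than $2\eta$. By \eqref{eq:shell}, reaching $\partial\mathcal T_{2\varrho}$ would require a decrease of at least $\nu\varrho/2>2\eta$. So the orbits stay in $\Sigma$, and the stopping time is finite and continuous. This deformation fixes $\partial\hat\zeta$. At its end, \eqref{eq:levels} gives $\sum_i\psi(\xi_i)\le\mathcal F_0<\mathfrak c$. Projecting to the variables $\xi$, we find that $[\zeta]=0$ in $H_{n_0}(X_{r_0},X_{r_0}^-)$, a contradiction.

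Thus $\mathcal F_\epsilon$ has a critical point $\bt_\epsilon\in\mathcal T_{2\varrho}$ for every small $\epsilon$. By Lemma~\ref{lem:virial}, $\dist(\bt_\epsilon,\mathbf K)\to0$ and $d\ge c\ell_\epsilon$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:pointwise}, $u(\bt_\epsilon)$ is a critical point of $J$ with nonnegative nonzero components, and
\[
\|\phi_i\|+\|\phi_i\|_\infty\le C\sigma=Cs^{\frac{N-2}2}\big(\ell_\epsilon^{N+2}d^{-N}\big)^{1/2}\le Cs^{\frac{N-2}2}\ell_\epsilon .
\]
Scaling back, with $\delta_{i,\epsilon}=s\lambda_i$, gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
At $\bt_\epsilon$, estimate \eqref{eq:C1x} and Lemma~\ref{lem:virial}(b) give $|\nabla\varphi(\xi_i)|\le C\ell_\epsilon$. By nondegeneracy, $|\xi_i-\bar\xi|\le C\ell_\epsilon$ for $i\in\mathcal I$. Hence the points $z_{i,\epsilon}$ are bounded and separated. Also $d\asymp\ell_\epsilon$, so $\log(d/s)=(\frac N{N+2}+o(1))|\log\delta|$. The indices outside $\mathcal I$ contribute $O(s^2L)$ to \eqref{eq:C1x}. For $i\in\mathcal I$ we therefore have
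\[
D^2\varphi(\bar\xi)(\xi_i-\bar\xi)+\frac{8N}{N+2}\,\delta^2|\log\delta|\sum_{j\in\mathcal I\setminus\{i\}}b_{ij}\nabla_{\xi_i}|\xi_i-\xi_j|^{-N}=o(\ell_\epsilon).
\]
In the variables $z_{i,\epsilon}$, this says that $\nabla\mathcal E(z_\epsilon)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dead}]
By \eqref{eq:aij} and $C_N^{2p-2}=N(N-2)$, we have $s\,r_N\widehat R_{ij}=\varrho_{ij}$. The claim is Lemma~\ref{lem:shape} at $\bt=\bt_\epsilon$.
\end{proof}

\appendix

\section{Critical groups of the Robin function}\label{app:A}

The function $H$ is harmonic on $\Omega\times\Omega$, so $\varphi$ is real analytic. It is also known to be subharmonic; we recall the reason. By the Dirichlet principle, $\iint Gff\le\iint|x-y|^{2-N}ff$ for every $f\in C_c^\infty(\Omega)$. Thus $H$ is a positive semidefinite kernel, and
\[
\Delta\varphi(x)=2\sum_l\partial_{x_l}\partial_{y_l}H(x,x)\ge0 .
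\]
At a local maximum, $\varphi$ would be locally constant, and hence constant by analyticity. Since $\varphi\to\infty$ at $\partial\Omega$, \emph{$\varphi$ has no local maximum}.

A critical point $x_0$ satisfies the \emph{local degree condition} of \cite{GZ} if it has arbitrarily small open neighborhoods $\mathcal D$ with $\nabla\varphi\ne0$ on $\partial\mathcal D$ and $\deg(\nabla\varphi,\mathcal D,0)\ne0$.

\begin{Lem}\label{lem:groups}
Let $K$ be a critical component, and write $\mathcal N^-=\mathcal N\cap\{\varphi<\varphi(K)\}$.
\begin{enumerate}
\item[(a)] $K$ is isolated in the critical set. It has a basis of open neighborhoods $\mathcal N_r$, $0<r<1$, such that for $r<r'$ we have $\mathcal N_r\Subset\mathcal N_{r'}$ and the inclusion $(\mathcal N_r,\mathcal N_r^-)\subset(\mathcal N_{r'},\mathcal N_{r'}^-)$ is a homotopy equivalence. In particular, $C_q(K)=H_q(\mathcal N_r,\mathcal N_r^-)$.
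\item[(b)] $C_q(K)=0$ for $q\ge N$.
\item[(c)] Every component of the set of global minima of $\varphi$ is an essential critical component. So is $\{x_0\}$, if $x_0$ satisfies the local degree condition.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) By \L ojasiewicz's theorem \cite{Loj}, given finitely many semianalytic subsets of $\Omega$, there is a locally finite triangulation of $\Omega$ in which each of them is a union of open simplices. Apply it to $\{\nabla\varphi=0\}$, $\{\varphi<\varphi(K)\}$ and $\{\varphi=\varphi(K)\}$. Then $K$ is a finite subcomplex, isolated in the critical set. After a barycentric subdivision, every simplex with all its vertices in $K$ lies in $K$. Let $\vartheta$ be affine on simplices, equal to $0$ at the vertices in $K$ and to $1$ at the others. Put $\mathcal N_r=\{\vartheta<r\}$. In each simplex, slide points towards $K$ along the segments joining the faces $\{\vartheta=1\}$ and $\{\vartheta=0\}$, so that $\vartheta$ is multiplied by a factor decreasing from $1$ to $r/r'$. This preserves open simplices and gives the homotopy equivalence.

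(b) Let $\mathcal S=\mathcal N_r\setminus\mathcal N_r^-$, a closed subset of the oriented $N$-manifold $\mathcal N_r$. By \cite[Theorem VI.7.8]{Bredon}, the group $H_q(\mathcal N_r,\mathcal N_r\setminus\mathcal S)$ vanishes for $q>N$. For $q=N$ it is the space of compactly supported locally constant functions on $\mathcal S$. If this space were nonzero, $\mathcal S$ would have a nonempty, compact, relatively open subset. A maximum point of $\varphi$ on that subset would be a local maximum in $\Omega$, which is impossible.

(c) Since $\varphi$ is constant on connected sets of critical points, a component of the set of minima is a critical component. For it $\mathcal N_r^-=\emptyset$, so $C_0\ne0$.

Let $x_0$ satisfy the degree condition. Its component in the critical set does not meet any of the sets $\partial\mathcal D$, so it equals $\{x_0\}$. By (a), $x_0$ is an isolated critical point, and its local degree is nonzero. Put $\mathcal M=\mathcal N_r\cap\{\varphi\le\varphi(x_0)\}$ with $r$ small. The Poincar\'e--Hopf formula \cite[Chapter II, Section 3]{Chang} states that the local degree equals
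\[
\sum_q(-1)^q\dim H_q(\mathcal M,\mathcal M\setminus\{x_0\}).
\]
Both $\mathcal M$ and $\mathcal N_r$ are cones with vertex $x_0$, hence contractible. Also, $\mathcal M\setminus\{x_0\}$ is a manifold with boundary whose interior is $\mathcal N_r^-$. Therefore
\[
H_q(\mathcal M,\mathcal M\setminus\{x_0\})\cong H_q(\mathcal M,\mathcal N_r^-)\cong H_q(\mathcal N_r,\mathcal N_r^-),
\]
and one of these groups is nonzero.
\end{proof}

\section{Parameter dependence of the reduced energy}\label{app:B}

We complete the proof of Proposition~\ref{prop:reduction}. Fix $\epsilon$ and $\bt\in O_\epsilon$, and let $\bt'\to\bt$. The functional $\widehat J$ does not depend on the parameters, and $(\bt,v)\mapsto T_\bt v$ is smooth. Put $\mathcal H(\bt,v)=\widehat J(T_\bt v)$.

The points $T_{\bt'}v_\bt$ and $T_\bt v_{\bt'}$ differ from $v_\bt$ and $v_{\bt'}$ by $O(|\bt'-\bt|)$. The minimizers lie within $C\sigma<r/2$ of the centers of their balls. So these two points are admissible in the minimization problems at $\bt'$ and at $\bt$, respectively. It follows that
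\begin{equation}\label{eq:envelope}
\mathcal H(\bt',v_{\bt'})-\mathcal H(\bt,v_{\bt'})\le F_\epsilon(\bt')-F_\epsilon(\bt)\le\mathcal H(\bt',v_\bt)-\mathcal H(\bt,v_\bt).
\end{equation}
Since $\widehat J$ is Lipschitz, $F_\epsilon$ is continuous and $\widehat J(T_\bt v_{\bt'})\to F_\epsilon(\bt)$. Uniform convexity gives $T_\bt v_{\bt'}\to v_\bt$, and hence $v_{\bt'}\to v_\bt$ in $\mathbb H$. As $\mathcal H$ is $C^1$ near $(\bt,v_\bt)$, \eqref{eq:envelope} shows that $F_\epsilon$ is $C^1$, with $\nabla F_\epsilon(\bt)=\nabla_\bt\mathcal H(\bt,v_\bt)$.

It remains to compute this derivative. The moments in the definition of $T_\bt$ vanish at $v_\bt$, so the derivatives of the $Y_{il}$ do not contribute. Moreover $\partial_{v_i}\widehat J(v_\bt)=\alpha_i\sum_{l\le N}c_{il}Z_{il}$, and $\int Z_{il}U_i=0$ identically in $\bt$ for $l\le N$. By \eqref{eq:dual},
\[
\partial_{ik}F_\epsilon=-\sum_{l=0}^Nc_{il}\int u_i\,\partial_{ik}Z_{il}=c_{ik}-\sum_{l=0}^Nc_{il}\int(u_i-U_i)\,\partial_{ik}Z_{il}=c_{ik}+O(\sigma|c_i|).
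\]
This is \eqref{eq:Fgrad}. \qed

\end{document}
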